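# A short proof of the Akemann–Weaver conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik proved the Akemann–Weaver conjecture, a Lyapunov-type theorem for positive operators of trace at most $\epsilon$, with error $2\sqrt\epsilon$. We give a short, self-contained proof with error $\sqrt{2\epsilon}$. We also lower the constant in the underlying matrix discrepancy theorem from $4$ to $2\sqrt2$. The proof works entirely with multiaffine polynomials, and its one estimate is an application of the Rayleigh inequality.

## 1. Introduction

**Theorem A.** Let $(T_i)_{i\in\mathcal I}$ be a countable family of positive trace class operators on a separable Hilbert space, with $\sum_i T_i\preceq I$ and $\operatorname{tr}T_i\le\epsilon$ for all $i$. For any numbers $t_i\in[0,1]$ there is a set $\mathcal I_0\subseteq\mathcal I$ such that
$$
\Big\|\sum_{i\in\mathcal I_0}T_i-\sum_{i\in\mathcal I}t_iT_i\Big\|\le\sqrt{2\epsilon}.
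$$

We deduce this from a discrepancy theorem. A *value* of a random variable means a value taken with positive probability. For independent variables, a choice of values is therefore an outcome of positive probability.

**Theorem B.** Let $A_1,\dots,A_m$ be positive semidefinite complex $d\times d$ matrices, and let $\xi_1,\dots,\xi_m$ be real random variables taking finitely many values. Put
$$
V=\sum_{i=1}^m\operatorname{Var}(\xi_i)\operatorname{tr}(A_i)\,A_i .
$$
For every $\lambda>0$ there are values $s_i$ of $\xi_i$ such that $S=\sum_i(s_i-\mathbb E\xi_i)A_i$ satisfies
$$
-\Big(\lambda I+\frac2\lambda V\Big)\preceq S\preceq\lambda I+\frac2\lambda V. \tag{1}
$$
In particular, the values can be chosen so that $\|S\|\le2\sqrt2\,\|V\|^{1/2}$.

### Previous results

Marcus, Spielman and Srivastava [MSS] solved the Kadison–Singer problem by proving the rank-one case of Theorem A with $t_i=1/2$ and error $O(\sqrt\epsilon)$. Cohen [Co] and Brändén [Br2] extended their theorem to higher rank. Akemann and Weaver [AW] treated arbitrary $t_i$ in rank one, with error $O(\epsilon^{1/8})$, and conjectured a higher-rank version. In rank one, Kyng, Luh and Song [KLS] proved $\|S\|\le4\|V\|^{1/2}$, and Xie, Xu and Zhu [XXZ] lowered the constant to $3$.

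Bownik [Bo, Theorems 1.2 and 4.1] proved the conjecture. He obtained Theorem A with error $2\sqrt\epsilon$ from the bound $\|S\|\le4\sigma$, where
$$
\sigma^2=\max\Big(\|V\|,\ \max_i\operatorname{Var}(\xi_i)(\operatorname{tr}A_i)^2\Big).
$$

In 2026, Ezeunala and Jiang [EJ], Kathuria [Ka], and Song and Yue [SY] gave algorithmic proofs of Kadison–Singer using potential functions. Jadbabaie, Saberi and Sra [JSS] developed this method for arbitrary rank and arbitrary $t_i$. Their theorem gives error $1.69\sqrt\epsilon$ for matrices in Theorem A. Its proof analyzes the second variation of a semidefinite program and includes a computer-verified inequality. Akbas and Sra [AS] gave another proof of higher-rank Kadison–Singer, with unspecified constants. It builds on key estimates from the proofs of the matrix Spencer and Komlós conjectures.

### What is new

Theorems A and B contain both of Bownik's main theorems, with smaller constants and without the second term in $\sigma^2$. To my knowledge these are the best constants known in this generality. For rank one with $t_i=1/2$ and $\sum T_i=I$, the bound of [BCMS] has the same leading term and is slightly smaller.

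The main contribution is the proof, which assumes only basic linear algebra and calculus. It replaces each of the three main parts of Bownik's argument.

| Task | In [Bo] | Here |
|---|---|---|
| Bound the expected polynomial | The barrier lemma of [AO], transferred to $1-\partial_z\partial_w$ by the Helton–Vinnikov theorem | The Rayleigh inequality at one point of a segment (Lemma 2(b)) |
| Choose an outcome | Interlacing families and the classification of stability preservers | A positive average has a positive term (Lemma 2(c)) |
| Return to matrices of higher rank | Monotonicity of largest roots and a converse barrier argument | Each eigenvalue is a Taylor coefficient (Lemma 3(b)) |

The proof also needs none of the optimization or Gaussian analysis of the 2026 arguments. Unlike the potential-function proofs, it does not give an efficient algorithm.

Several ingredients are borrowed. The region "above the roots", the ratios $\partial_jp/p$ and the mixed characteristic polynomial come from [MSS]. Controlling both ends of the spectrum by a product of two determinants comes from [KLS]. The product of two mixed characteristic polynomials and the use of $1-v\partial_z\partial_w$ come from [Bo]. The stability facts in Lemmas 1 and 3(a) are standard [Br1, BB], and we prove them in full.

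## 2. Multiaffine stable polynomials

Let $p\in\mathbb R[x_1,\dots,x_n]$. It is *multiaffine* if it has degree at most one in each variable. It is *stable* if it has no zero in $\mathbb H^n$, where $\mathbb H=\{\zeta\in\mathbb C:\operatorname{Im}\zeta>0\}$.

We write $p_j=\partial_jp$, $p_{jk}=\partial_j\partial_kp$ and $\partial_J=\prod_{j\in J}\partial_j$. The standard basis vectors are $e_j$, and inequalities between vectors are coordinatewise. Define
$$
K(p)=\{y\in\mathbb R^n:\ p(x)>0\text{ for all }x\ge y\}.
$$
Raising a coordinate of a point of $K(p)$ keeps it in $K(p)$. If $p$ is multiaffine, then
$$
\partial_Jp(y)=\lim_{t\to\infty}t^{-|J|}\,p\Big(y+t\sum_{j\in J}e_j\Big)\ge0
\qquad\text{for all }y\in K(p)\text{ and all sets }J. \tag{2}
$$

**Lemma 1.** Let $p$ be multiaffine and stable.

- **(a)** (Rayleigh inequality.) We have $p\,p_{jk}\le p_jp_k$ on $\mathbb R^n$. Hence $p_j/p$ is nonincreasing in every variable on $K(p)$.
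- **(b)** If $y\in K(p)$, $t\ge0$ and $p(y-te_j)>0$, then $y-te_j\in K(p)$.
- **(c)** For $v\ge0$, the polynomial $p-v\,p_{12}$ is stable.

*Proof.* (a) For $\zeta\in\mathbb H^n$, the function $t\mapsto p(\zeta+te_j)=p(\zeta)+tp_j(\zeta)$ has no zero with $\operatorname{Im}t\ge0$. Therefore $\operatorname{Im}\big(p(\zeta)\overline{p_j(\zeta)}\big)\ge0$. By continuity this also holds at $\zeta=x+\mathrm i e_k$ with $x\in\mathbb R^n$. There it reads
$$
0\le\operatorname{Im}\big[(p+\mathrm ip_k)(p_j-\mathrm ip_{jk})\big](x)=(p_jp_k-p\,p_{jk})(x).
$$
The second claim follows because $\partial_k(p_j/p)=(p\,p_{jk}-p_jp_k)/p^2$.

(b) For $x\ge y$, part (a) gives
$$
\frac{p(x-te_j)}{p(x)}=1-t\frac{p_j(x)}{p(x)}\ge1-t\frac{p_j(y)}{p(y)}=\frac{p(y-te_j)}{p(y)}>0.
$$

(c) Suppose that $p(\zeta)=v\,p_{12}(\zeta)$ for some $\zeta\in\mathbb H^n$. Both sides are nonzero, so
$$
t\mapsto p(\zeta+te_1+te_2)=p(\zeta)+t(p_1+p_2)(\zeta)+t^2p_{12}(\zeta)
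$$
is a quadratic whose roots have product $v>0$. By stability, both roots lie in the open lower half-plane. The product of two such numbers is never a positive real number, a contradiction. ∎

## 3. The key step

The next lemma handles one random variable. Parts (a) and (b) allow the averaging to be repeated, and part (c) undoes it.

**Lemma 2.** Let $p$ be multiaffine and stable with $0\in K(p)$, and let $a>0$ satisfy $p_1(0)+p_2(0)\le a\,p(0)$. Let $\xi$ take finitely many real values, with mean $0$ and variance $v$. Put $\delta=av$ and
$$
q(x)=\mathbb E\,p\big(x+(\delta+\xi)e_1+(\delta-\xi)e_2\big).
$$

- **(a)** The polynomial $q$ is multiaffine and stable, and $0\in K(q)$.
- **(b)** We have $q_j(0)/q(0)\le p_j(0)/p(0)$ for every $j$.
- **(c)** If $y\in K(q)$, then $y+(\delta+s)e_1+(\delta-s)e_2\in K(p)$ for some value $s$ of $\xi$.

*Proof.* Normalize so that $p(0)=1$. Since $\mathbb E(\delta+\xi)(\delta-\xi)=\delta^2-v$, expanding gives
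$$
q=p+v\big(a(p_1+p_2)-p_{12}\big)+\delta^2p_{12}. \tag{3}
$$
Equivalently,
$$
q(x)=(p-v\,p_{12})(x+\delta e_1+\delta e_2). \tag{4}
$$
By (2) and (3), we have $q(y)\ge p(y)>0$ at every point $y\in K(p)$ that satisfies
$$
p_{12}(y)\le a\big(p_1(y)+p_2(y)\big). \tag{5}
$$

(a) By (4) and Lemma 1(c), $q$ is multiaffine and stable. For $y\ge0$, Lemma 1(a) and (2) give
$$
p_{12}(y)\le\frac{p_1(y)}{p(y)}\,p_2(y)\le p_1(0)\,p_2(y)\le a\,p_2(y).
$$
Thus (5) holds for all $y\ge0$, and so $0\in K(q)$.

(b) Let $t\ge0$ satisfy $t\,p_j(0)<1$, and put $y=-te_j$. Then $p(y)>0$, so $y\in K(p)$ by Lemma 1(b). We show that (5) holds at $y$. Put
$$
b=p_1(y)+p_2(y)\ge0,\qquad x=\frac{a}{a+b}\,y.
$$
Every multiaffine polynomial $g$ is affine on the $j$th coordinate axis, so $(a+b)g(x)=a\,g(y)+b\,g(0)$. Taking $g=p$, $g=p_{12}$ and $g=p_1+p_2$, and using (2), we get
$$
(a+b)\,p(x)>b,\qquad (a+b)\,p_{12}(x)\ge a\,p_{12}(y),\qquad 0\le(a+b)(p_1+p_2)(x)\le2ab.
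$$
The Rayleigh inequality gives $4p\,p_{12}\le4p_1p_2\le(p_1+p_2)^2$ at $x$. Hence
$$
a\,p_{12}(y)\le(a+b)\,p_{12}(x)\le\frac{(2ab)^2}{4(a+b)\,p(x)}\le a^2b,
$$
which is (5). Therefore $q(0)-t\,q_j(0)=q(y)>0$.

We have shown that for $t\ge0$, the inequality $t\,p_j(0)<1$ implies $t\,q_j(0)/q(0)<1$. Since $p_j(0)\ge0$, this proves (b).

(c) Put $y'=y+\delta e_1+\delta e_2$. The polynomial $q_{12}=p_{12}$ does not depend on $x_1$ or $x_2$, so (4) can be written as
$$
p(x+\delta e_1+\delta e_2)=q(x)+v\,q_{12}(x).
$$
By (2) applied to $q$, the right side is positive for $x\ge y$. Thus $y'\in K(p)$.

Since $\mathbb E\,p(y'+\xi e_1-\xi e_2)=q(y)>0$, some value $s$ of $\xi$ has $p(y'+se_1-se_2)>0$. This point is obtained from $y'$ by raising one coordinate by $|s|$ and then lowering another by $|s|$. By Lemma 1(b), it lies in $K(p)$. ∎

## 4. Proof of Theorem B

Given positive semidefinite matrices $A_1,\dots,A_m$, let
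$$
D(z)=\det\Big(I+\sum_{i=1}^m z_iA_i\Big).
$$
Let $f$ be the *multiaffine part* of $D$, obtained by deleting every monomial divisible by some $z_i^2$. (In the notation of [MSS], $f(z)=\mu[-z_1A_1,\dots,-z_mA_m](1)$.) Note that $f(0)=1$ and $f_i(0)=\operatorname{tr}A_i$.

**Lemma 3.**

- **(a)** The polynomial $f$ is stable, and $0\in K(f)$.
- **(b)** Let $y\in K(f)$. Suppose that $M=I+\sum_i y_iA_i$ has an orthonormal eigenbasis $h_1,\dots,h_d$ such that every projection $h_kh_k^*$ occurs among $A_1,\dots,A_m$. Then $M\succeq0$.

*Proof.* (a) Let $\mathbb H_0=\mathbb H\cup\{0\}$. If $z\in\mathbb H_0^m$ and $h$ is a unit vector, then $\sum_i z_i\,h^*A_ih$ lies in $\mathbb H_0$, so it is not $-1$. Hence $D$ has no zero in $\mathbb H_0^m$.

This property survives deleting the monomials divisible by $z_i^2$, for any one $i$. To see this, fix the other variables in $\mathbb H_0$. The resulting polynomial in $z_i$ has the form $c\prod_k(1-z_i/\rho_k)$, with $c\ne0$, $\rho_k\ne0$ and $\operatorname{Im}\rho_k\le0$. The deletion turns it into $c\,(1-z_i\sum_k1/\rho_k)$. This is nonzero at $z_i=0$. It is also nonzero for $z_i\in\mathbb H$, because
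$$
\operatorname{Im}\frac1{z_i}<0\le\operatorname{Im}\sum_k\frac1{\rho_k}.
$$
Treating each variable in turn shows that $f$ is stable.

Next, split each $A_i$ into rank-one positive semidefinite summands and give each summand its own variable. The determinant becomes multiaffine and is positive on the nonnegative orthant, so its coefficients are nonnegative by (2). Merging the variables again shows that $D$, and hence $f$, has nonnegative coefficients. Since $f(0)=1$, we get $0\in K(f)$.

(b) Let $J$ consist of $d-1$ indices at which $h_2h_2^*,\dots,h_dh_d^*$ occur. Write $I+\sum_i z_iA_i$ in the basis $h_1,\dots,h_d$. The variables $z_j$ with $j\in J$ appear only in the diagonal positions $2,\dots,d$, one in each, with coefficient $1$. So $D$ is affine in each of them, and $\partial_JD$ is the $(1,1)$ entry:
$$
\partial_JD(z)=1+\sum_i z_i\,h_1^*A_ih_1 .
$$
This is affine and does not involve the $z_j$ with $j\in J$. Thus every monomial of $D$ divisible by $\prod_{j\in J}z_j$ is multiaffine, and $\partial_Jf=\partial_JD$. By (2),
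$$
h_1^*Mh_1=\partial_Jf(y)\ge0.
$$
The same argument applies to each $h_k$. ∎

**Proof of Theorem B.** Discard any zero matrices. Replacing $\xi_i$ by $(\xi_i-\mathbb E\xi_i)/\lambda$, we may assume that $\mathbb E\xi_i=0$ and $\lambda=1$. We must find values $s=(s_i)$ for which both matrices
$$
M_\pm(s)=I+2V\pm\sum_i s_iA_i
$$
are positive semidefinite.

There are only finitely many matrices $M_\pm(s)$. Choose an orthonormal eigenbasis for each, and append the projections onto all these basis vectors to the list $(A_i)$, each with the random variable $\xi_i\equiv0$. This changes neither $V$ nor the matrices $M_\pm(s)$. Let $m$ and $f$ now refer to the enlarged list.

Put $a_i=2\operatorname{tr}A_i>0$ and $\delta_i=a_i\operatorname{Var}(\xi_i)$, so that $\sum_i\delta_iA_i=2V$. By Lemma 3(a), the polynomial
$$
p^{(0)}(z,w)=f(z)f(w)
$$
is multiaffine and stable, and $0\in K(p^{(0)})$. Its logarithmic derivatives at $0$ in the variables $z_i$ and $w_i$ both equal $a_i/2$.

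For $i=1,\dots,m$, obtain $p^{(i)}$ from $p^{(i-1)}$ by Lemma 2, using the pair of variables $z_i,w_i$, the number $a_i$ and the random variable $\xi_i$. Parts (a) and (b) of that lemma show that its hypotheses hold at every step, and that $0\in K(p^{(m)})$.

Starting from this point $0$, apply Lemma 2(c) for $i=m,\dots,1$. We obtain values $s_i$ of $\xi_i$ such that
$$
(\delta+s,\ \delta-s)\in K(p^{(0)}),\qquad\text{where }\delta=(\delta_i).
$$
That is, $f(z)f(w)>0$ whenever $z\ge\delta+s$ and $w\ge\delta-s$. We may take $w$ to be nonnegative as well, so that $f(w)>0$. This shows that $\delta+s\in K(f)$. Likewise $\delta-s\in K(f)$. Lemma 3(b) now gives
$$
M_\pm(s)=I+\sum_i(\delta_i\pm s_i)A_i\succeq0,
$$
which proves (1).

For the norm bound, take $\lambda=\sqrt{2\|V\|}$ if $V\ne0$. If $V=0$, then for each $i$ either $A_i=0$ or $\xi_i$ is constant, so $S=0$. ∎

## 5. Proof of Theorem A

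Adding zero operators if necessary, assume that $\mathcal I=\mathbb N$. Let $P_n$ be finite-rank orthogonal projections increasing strongly to $I$.

Apply Theorem B on the range of $P_n$ to the matrices $A_i=P_nT_iP_n$, $i\le n$, with $\xi_i\in\{0,1\}$ of mean $t_i$. Since $\operatorname{Var}(\xi_i)\le1/4$, $\operatorname{tr}A_i\le\epsilon$ and $\sum_i A_i\preceq I$, we have $\|V\|\le\epsilon/4$. Hence there are $s_i^{(n)}\in\{0,1\}$ such that
$$
\Big|\sum_{i\le n}\big(s_i^{(n)}-t_i\big)\langle T_ih,h\rangle\Big|\le\sqrt{2\epsilon}\,\|h\|^2
\qquad\text{for all }h\in\operatorname{ran}P_n.
$$

By a diagonal argument, pass to a subsequence along which $s_i^{(n)}\to s_i\in\{0,1\}$ for every $i$. Since $\sum_i\langle T_ih,h\rangle\le\|h\|^2$, dominated convergence gives
$$
\Big|\sum_{i}(s_i-t_i)\langle T_ih,h\rangle\Big|\le\sqrt{2\epsilon}\,\|h\|^2
$$
for all $h$ in the dense subspace $\bigcup_n\operatorname{ran}P_n$. The operator $\sum_i s_iT_i-\sum_i t_iT_i$ is bounded and self-adjoint, so its norm is at most $\sqrt{2\epsilon}$. Take $\mathcal I_0=\{i:s_i=1\}$. ∎

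## 6. Hermitian matrices

Inequality (1) also recovers Bownik's corollary for Hermitian matrices, with the constant $8$ lowered to $4$.

**Corollary.** Let $B_1,\dots,B_m$ be Hermitian matrices, let the $\xi_i$ be as in Theorem B, and put $\tau=\big\|\sum_i\operatorname{Var}(\xi_i)\operatorname{tr}(|B_i|)\,|B_i|\big\|^{1/2}$. Then there are values $s_i$ of $\xi_i$ with $\big\|\sum_i(s_i-\mathbb E\xi_i)B_i\big\|\le4\tau$.

*Proof.* The case $\tau=0$ is trivial. Otherwise, write $B_i=B_i^+-B_i^-$ in terms of positive and negative parts, and apply (1) to $A_i=B_i^+\oplus B_i^-$ with $\lambda=\tau$. Combining the inequalities for the two blocks gives
$$
\pm\sum_i(s_i-\mathbb E\xi_i)B_i\preceq2\tau I+\frac2\tau\sum_i\operatorname{Var}(\xi_i)\operatorname{tr}(|B_i|)\,(B_i^++B_i^-)\preceq4\tau I. \qquad ∎
$$

## References

- **[AO]** N. Anari and S. Oveis Gharan, *The Kadison–Singer problem for strongly Rayleigh measures and applications to asymmetric TSP*, arXiv:1412.1143.
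- **[AS]** E. Akbas and S. Sra, *Boolean small-ball inequalities for discrepancy theory*, arXiv:2609.20785.
- **[AW]** C. Akemann and N. Weaver, *A Lyapunov-type theorem from Kadison–Singer*, Bull. London Math. Soc. 46 (2014); arXiv:1308.5276.
- **[BB]** J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs*, I, Invent. Math. 177 (2009); II, Comm. Pure Appl. Math. 62 (2009).
- **[BCMS]** M. Bownik, P. Casazza, A. Marcus and D. Speegle, *Improved bounds in Weaver and Feichtinger conjectures*, J. Reine Angew. Math. 749 (2019).
- **[Bo]** M. Bownik, *On Akemann–Weaver conjecture*, arXiv:2303.12954.
- **[Br1]** P. Brändén, *Polynomials with the half-plane property and matroid theory*, Adv. Math. 216 (2007).
- **[Br2]** P. Brändén, *Hyperbolic polynomials and the Kadison–Singer problem*, arXiv:1809.03255.
- **[Co]** M. Cohen, *Improved spectral sparsification and Kadison–Singer for sums of higher-rank matrices*, lecture at the Banff International Research Station, 2016.
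- **[EJ]** E. Ezeunala and H. Jiang, *Kadison–Singer in deterministic polynomial time*, arXiv:2609.17266.
- **[JSS]** A. Jadbabaie, A. Saberi and S. Sra, *Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time*, arXiv:2609.23855.
- **[Ka]** T. Kathuria, *A walk from free probability to matrix discrepancy*, II and III, arXiv:2609.18913 and arXiv:2609.21279.
- **[KLS]** R. Kyng, K. Luh and Z. Song, *Four deviations suffice for rank 1 matrices*, arXiv:1901.06731.
- **[MSS]** A. Marcus, D. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.
- **[SY]** Song and Yue, *Polynomial time algorithms for the Kadison–Singer problem*, preprint, 2026, as reported in [EJ] and [JSS].
- **[XXZ]** J. Xie, Z. Xu and Z. Zhu, *Upper and lower bounds for matrix discrepancy*, arXiv:2006.12083.
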